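\documentclass[reqno,10pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,url}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\UU}{\overline{\mathsf{U}}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Weq}{\mathsf{Weq}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pr}{\mathrm{pr}}

\title[Constant homotopies and constructive univalence]
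{Constant homotopies and constructive univalence \\ in simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gambino and Henry showed constructively that cofibrant simplicial sets form a comprehension category with identity types, $\Sigma$-types, $\Pi$-types and a univalent universe. We give a short proof of this theorem, starting from the Eilenberg--Zilber lemma. The proof rests on the observation that a simplicial set is cofibrant exactly when one can decide whether a homotopy between its simplices is constant. This settles all the cofibrancy questions at once and leads to a closed formula for a cofibrant replacement. We use neither a model structure nor the small object argument, and the propositional resizing assumed in the original theorem turns out to be unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent\textbf{Context and motivation.}
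Voevodsky's simplicial model of the Univalence Axiom~\cite{KL} relies on classical logic, notably to distinguish degenerate simplices from non-degenerate ones; see~\cite{CH}. Gambino and Henry~\cite{GH} recovered its structure constructively, up to a coherence problem, by working with the \emph{cofibrant} simplicial sets, those in which this distinction is decidable. The price is that every construction must be shown to preserve cofibrancy, or be corrected when it does not.

Their proof builds on Henry's constructive Kan--Quillen model structure, its right properness and his theory of degeneracy quotients~\cite{H2}. Gambino, Sattler and Szumi{\l}o~\cite{GSS} gave other proofs of the model structure and of two steps of~\cite{GH}, the Frobenius and equivalence extension properties, and these were generalised in~\cite{GHSS}. The shortest route to the theorem that we know of in the literature is to insert these proofs into~\cite{GH}. Along this route cofibrancy remains delicate: the introduction of~\cite{GSS} singles out its verification as subtle, and \cite[Lemma~5.6]{GHSS} again appeals to degeneracy quotients. One also still needs the analysis of the cofibrant replacement in \cite[Appendix~A]{GH} and the model-categorical study of the object of equivalences in \cite[Section~7]{GH}.

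\smallskip

\noindent\textbf{Main results.}
We give a direct proof of the main theorem of Gambino and Henry \cite[Theorem~8.1]{GH}, stated below as Theorem~\ref{thm:main}. It includes proofs of the following.
\begin{itemize}
\item Theorem~\ref{thm:path}: fibrewise path spaces provide identity types.
\item Theorem~\ref{thm:pi}: a dependent product of fibrations is a fibration, if it is taken along a map with cofibrant domain.
\item Theorem~\ref{thm:class}: small fibrations between cofibrant objects have a classifier $\pi_c \co \UU_c \to \U_c$.
\item Theorems~\ref{thm:fibrant} and~\ref{thm:univalent}: $\U_c$ is a cofibrant Kan complex and $\pi_c$ is univalent.
\end{itemize}
In~\cite{GH}, closure of the universe under $\Pi$-types is proved under the assumption that all subsets of small sets are small. We obtain the same conclusion without it. The only results on simplicial sets that we quote are the Eilenberg--Zilber lemma and the resulting principle of induction over skeleta.

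\smallskip

\noindent\textbf{Novel aspects.}
There are three simplifications with respect to the route described above.

The first is Theorem~\ref{thm:criterion}: $X$ is cofibrant if and only if the constant paths form a decidable subobject of $X^{\Delta[1]}$. One implication is \cite[Proposition~3.3]{GH}, where it is deduced from the theory of degeneracy quotients; see also~\cite{Swan} for the role of this inclusion in presheaf models. We prove both implications in a few lines and use the converse as a test for cofibrancy. Homotopies, unlike degeneracies, transpose directly across the adjunction defining a dependent product. Consequently the arguments for path spaces, for dependent products along cofibrations and for total spaces \cite[Lemmas~2.5, 5.1 and~6.2]{GH} are all replaced by one paragraph, the proof of Corollary~\ref{cor:cof}.

The second is the cofibrant replacement of Definition~\ref{def:L}, in which a simplex is decorated with a collection of homotopies that it is required to make constant. This is a variation on the degeneracy types of \cite[Appendix~A]{GH}, and it resembles Swan's construction of identity types as presented in \cite[Section~9.1]{CCHM}. Its properties are read off from the formula. There is no need to determine which decorations are realised by actual simplices, or to compare with the output of the small object argument.

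The third is that weak equivalences and factorisation systems play no part. A single lemma on fibrewise homotopy equivalences, Lemma~\ref{lem:key}, is used to extend both an equivalence and its chosen inverses. Its content is classical (cf.~\cite[Section~4]{Sattler}); what matters is that our proof needs no cofibrancy, so that the lemma applies to exponentials.

The remaining ingredients are known, and we include their proofs so that the whole argument can be checked here. Lemma~\ref{lem:box} goes back to Gabriel and Zisman \cite[Chapter~IV]{GZ}; see also \cite[Section~2.1.2]{Lurie}. The proof of Theorem~\ref{thm:pi} is that of~\cite{GS} and \cite[Section~3.1]{GSS}. In Proposition~\ref{prop:eep} we use the construction of~\cite{KL}, and its lifting property is verified by the glueing argument of~\cite{CCHM,Sattler,GSS}. Corollary~\ref{cor:inv} follows the type-theoretic argument of \cite[Sections~4.2--4.3]{HoTT}. The universe is that of~\cite{GH}, which is based on~\cite{HS}, and the idea of deducing its fibrancy from the extension of equivalences comes from~\cite{CCHM,Sattler}.

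\smallskip

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:cof} proves the test for cofibrancy. Sections~\ref{sec:id} and~\ref{sec:pi} treat identity types and $\Pi$-types. Section~\ref{sec:eep} shows how to extend equivalences. The universe is defined in Section~\ref{sec:univ} and shown to be fibrant and univalent in Section~\ref{sec:ua}. Section~\ref{sec:concl} assembles the main theorem.

\smallskip

\noindent\textbf{Remarks on constructivity.}
Our metatheory is CZF with an inaccessible set $\mathsf{u}$~\cite{AR}. A set is \emph{small} if it comes with a bijection to an element of $\mathsf{u}$. Finite sets and $\mathbb{N}$ are small, and small sets are closed under dependent sums, dependent products and equalisers, the last by Bounded Separation. A finite set is one in bijection with some $\{1, \ldots, n\}$, so that it has decidable equality. As in~\cite{GH}, a lifting property is understood as an operation providing fillers, subject to no uniformity condition. Our proofs construct their outputs from such data, and no choice principle is involved.

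\section{Preliminaries}
\label{sec:prelim}

We identify an $n$-simplex $x$ of a simplicial set $X$ with a map $\Delta[n] \to X$, and write $x\alpha$ for the action of an operator $\alpha \co [m] \to [n]$. For $p \co A \to X$, we write $A[f]$ for the pullback along $f \co Y \to X$, or $A_Y$ when $f$ is an inclusion, and $A(x)$ for the set of $a \in A_n$ with $p(a) = x$. The right adjoint to pullback along $p$ is $\Pi_p$. \emph{Fibrations} and \emph{trivial fibrations} are the maps with the right lifting property against horn inclusions and boundary inclusions, respectively.

An inclusion $K \subseteq L$ is \emph{decidable} if it is so in each dimension. A simplicial set is \emph{cofibrant} if it is decidable which of its simplices are degenerate. We need cofibrations only between cofibrant objects, so by a \emph{cofibration} we mean a decidable inclusion into a cofibrant simplicial set. We quote two standard facts, whose constructive proofs are in \cite[Lemma~5.1.2 and Proposition~5.1.4]{H1}.
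\begin{itemize}
\item[(EZ)] Each simplex of a cofibrant simplicial set has a unique expression $y\sigma$, with $\sigma$ surjective and $y$ non-degenerate.
\item[(Sk)] Trivial fibrations have the right lifting property against every cofibration $K \subseteq L$. (One lifts the non-degenerate simplices outside $K$ in order of dimension.) In particular, they are fibrations.
\end{itemize}

For $0 \leq j < n$, let $e_j = \delta_{j+1}\sigma_j \co [n] \to [n]$ be the idempotent that sends $j+1$ to $j$ and fixes the other elements. A simplex $x$ is \emph{$j$-degenerate} if it has the form $y\sigma_j$, or equivalently if $x = xe_j$. By (EZ), $X$ is cofibrant if and only if $j$-degeneracy is decidable for every $j$. Hence cofibrant objects, which include the $\Delta[n]$, are closed under subobjects, finite products and coproducts. In particular, $A \times_X B$ is cofibrant whenever $A$ and $B$ are.

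Let $I = \Delta[1]$. A \emph{homotopy} is a map $H \co I \times K \to A$, and its ends are $H_0, H_1 \co K \to A$. It is \emph{constant} if it factors through the projection $\pr \co I \times K \to K$. If $A$ lies over $X$, the homotopy is \emph{over $X$} if its image in $X$ is constant. All the combinatorics that we need concerns two families of maps:
\begin{align*}
z_j &\co \Delta[n+1] \to I \times \Delta[n], &&\text{with vertices } (0,0), \ldots, (0,j), (1,j), \ldots, (1,n) && (0 \leq j \leq n), \\
\theta_j &\co I \times \Delta[n] \to \Delta[n], &&\text{the homotopy from $e_j$ to the identity} && (0 \leq j < n).
\end{align*}
The simplices $z_j$ generate $I \times \Delta[n]$, and they satisfy $\pr \, z_j = \sigma_j$ and $z_j \delta_{j+1} = z_{j+1}\delta_{j+1}$.

An \emph{open box} on a cofibration $K \subseteq L$ is one of the two inclusions
\[
(\{\varepsilon\} \times L) \cup (I \times K) \subseteq I \times L, \qquad \varepsilon \in \{0,1\}.
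\]
A \emph{compression} of $L$ into $K$ is a homotopy $I \times L \to L$ that maps $I \times K$ into $K$, such that one end is the identity and the other has values in $K$. For $k < n$, the homotopy $\theta_k$ is a compression of $\Delta[n]$ into $\Lambda^k[n]$. Indeed, the horn consists of the simplices missing some vertex other than $k$; the map $e_k$ misses $k+1$, and $\theta_k$ introduces no new vertex except $k$. Reversing the order of $[n]$ in the case $k=0$ gives a compression into $\Lambda^n[n]$.

\begin{lemma} \label{lem:box}
For a map $p \co A \to X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $p$ is a fibration.
\item $p$ has the right lifting property against open boxes.
\item $p$ has the right lifting property against cofibrations equipped with a compression.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). The open box on $\partial\Delta[n] \subseteq \Delta[n]$ with $\varepsilon = 0$ is filled by attaching $z_n, \ldots, z_0$ in this order, $z_j$ along $\Lambda^j[n+1]$. For $\varepsilon = 1$, attach $z_0, \ldots, z_n$ instead, $z_j$ along $\Lambda^{j+1}[n+1]$. By transposition, the two maps $A^I \to A \times_X X^I$ are trivial fibrations. Applying (Sk) and transposing back gives (ii).

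Assume (ii), and let $u \co K \to A$, $v \co L \to X$ be a lifting problem. Let $H$ be a compression of $L$ into $K$, with $H_{1-\varepsilon}$ the identity. Then $uH$ is defined on $(\{\varepsilon\} \times L) \cup (I \times K)$, so it extends to a lift of $vH$. The end $1 - \varepsilon$ of this lift solves the problem. Finally, (iii) implies (i) since horn inclusions have compressions.
\end{proof}

A map $A \to X$ is \emph{small} if all the sets $A(x)$ are small, or equivalently if all the simplicial sets $A[x]$ are levelwise small.

\begin{lemma} \label{lem:small}
Small maps include the decidable inclusions. They are closed under pullback, composition, binary coproducts over a fixed base, and dependent products along small maps. If $g$ and $gf$ are small, then so is $f$.
\end{lemma}

\begin{proof}
For small maps $p \co A \to X$ and $B \to A$, an element of $(\Pi_p B)(x)$ is a family of elements $b_{\alpha,a} \in B(a)$, indexed by operators $\alpha$ and $a \in A(x\alpha)$, such that $b_{\alpha,a}\beta = b_{\alpha\beta,a\beta}$. These families form an equaliser of maps between small products. For the last claim, the fibre of $f$ over $a$ is the equaliser of $f$ and the constant function at $a$, both regarded as maps between the fibres of $gf$ and $g$ over $g(a)$. The other claims are immediate.
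\end{proof}

\section{Cofibrancy via constant homotopies}
\label{sec:cof}

Call a simplicial set \emph{finite} if it is generated by finitely many simplices. Let $N$ be the nerve of a finite poset with decidable order, such as $\Delta[n]$, $I \times \Delta[n]$ or $\Delta[n]^I$. A decidable subobject of $N$ is generated by the strictly increasing chains that it contains. So it is finite, and the decidable subobjects of $N$ form a finite set.

\begin{theorem} \label{thm:criterion}
For a simplicial set $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is cofibrant.
\item For every $n$, it is decidable whether a homotopy $I \times \Delta[n] \to X$ is constant.
\item For every finite $K$, it is decidable whether a homotopy $I \times K \to X$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent because constancy can be checked on generators of $K$. For (i) and (ii), it suffices to show that, for $H \co I \times \Delta[n] \to X$ and $x \in X_n$,
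\begin{align}
H \text{ is constant} &\iff Hz_j \text{ is $j$-degenerate for all $j \leq n$}, \label{eq:one} \\
x \text{ is $j$-degenerate} &\iff x\theta_j \text{ is constant}. \label{eq:two}
\end{align}
If $H = y \, \pr$, then $Hz_j = y\sigma_j$. Conversely, if $Hz_j = y_j\sigma_j$ for all $j$, then
\[
y_j = Hz_j\delta_{j+1} = Hz_{j+1}\delta_{j+1} = y_{j+1},
\]
so $H$ agrees with $y_0 \, \pr$ on every generator $z_j$. This proves~\eqref{eq:one}. For~\eqref{eq:two}, the homotopy $\sigma_j\theta_j$ is constant, and hence so is $y\sigma_j\theta_j$ for every $y$. Conversely, if $x\theta_j$ is constant, then its ends $xe_j$ and $x$ coincide.
\end{proof}

\begin{corollary} \label{cor:cof}
Let $X$ be cofibrant.
\begin{enumerate}[(i)]
\item Let $A \to X$ be such that $A[x]$ is cofibrant for each simplex $x$. Then $A$ is cofibrant.
\item Let $q \co K \to X$ be such that $K[x]$ is finite for each simplex $x$, and let $B \to K$ have cofibrant domain. Then $\Pi_q B$ is cofibrant.
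\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:criterion}. Given a homotopy $H$ from $I \times \Delta[n]$ to $A$ or to $\Pi_q B$, first decide whether its image in $X$ is constant. If it is not, then neither is $H$. If it is constant at $x$, then $H$ corresponds to a homotopy $I \times \Delta[n] \to A[x]$ over $\Delta[n]$ in case~(i), and to a homotopy $I \times K[x] \to B$ over $K$ in case~(ii). By naturality of the correspondence, $H$ is constant if and only if this homotopy is, and that is decidable.
\end{proof}

\section{Path spaces and identity types}
\label{sec:id}

It will be useful in Section~\ref{sec:ua} to allow paths in a family that varies along the interval. For a map $E \to I \times X$, let $E_0$ and $E_1$ be its restrictions to the two ends, and let $\Sec(E) \to X$ be its dependent product along $\pr \co I \times X \to X$. Evaluation gives maps $\partial_\varepsilon \co \Sec(E) \to E_\varepsilon$ over $X$.

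\begin{lemma} \label{lem:sec}
Let $E \to I \times X$ be a fibration.
\begin{enumerate}[(i)]
\item The maps $\partial_0$ and $\partial_1$ are trivial fibrations.
\item The map $\partial = (\partial_0,\partial_1) \co \Sec(E) \to E_0 \times_X E_1$ is a fibration.
\item If $X$ and $E$ are cofibrant, then so is $\Sec(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K \subseteq L$ be a cofibration. A lifting problem of $K \subseteq L$ against $\partial_\varepsilon$ transposes to one of an open box on $K \subseteq L$ against $E \to I \times X$. A lifting problem of an open box on $K \subseteq L$ against $\partial$ transposes to one of an open box on the cofibration $(\partial I \times L) \cup (I \times K) \subseteq I \times L$ against the same map. So (i) and (ii) follow from Lemma~\ref{lem:box}. Part (iii) is an instance of Corollary~\ref{cor:cof}(ii), since $I \times \Delta[n]$ is finite.
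\end{proof}

For $A \to X$, let $\Path_X(A) = \Sec(I \times A)$. A map $L \to \Path_X(A)$ is a homotopy $I \times L \to A$ over~$X$. Let $r \co A \to \Path_X(A)$ be the inclusion of the constant paths. The formula
\begin{equation} \label{eq:shrink}
c(s,\gamma)(t) = \gamma(\min(s,t))
\end{equation}
defines a homotopy $c$ over $X$ from $r\partial_0$ to the identity of $\Path_X(A)$. It fixes constant paths and does not move starting points.

\begin{theorem} \label{thm:path}
Let $A \to X$ be a fibration between cofibrant objects. Then $\Path_X(A)$ is cofibrant, $\partial \co \Path_X(A) \to A \times_X A$ is a fibration, and $r$ is a cofibration with the left lifting property against all fibrations.
\end{theorem}

\begin{proof}
The first two claims are contained in Lemma~\ref{lem:sec}. The inclusion $r$ is decidable by Theorem~\ref{thm:criterion}, and $c$ is a compression, so Lemma~\ref{lem:box} applies.
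\end{proof}

\section{$\Pi$-types via markings}
\label{sec:pi}

Following~\cite{GH}, we interpret a $\Pi$-type as a cofibrant replacement of a dependent product. We first treat the dependent product and then define the replacement.

\begin{theorem} \label{thm:pi}
Let $p \co A \to X$ and $B \to A$ be fibrations, with $A$ cofibrant. Then $\Pi_p B \to X$ is a fibration.
\end{theorem}

\begin{proof}
A lifting problem for a horn $\Lambda \subseteq \Delta[n]$ over a simplex $x$ of $X$ transposes to a lifting problem of the cofibration $A[x]_\Lambda \subseteq A[x]$ against $B \to A$. Take a compression $H$ of $\Delta[n]$ into $\Lambda$, with $H_\varepsilon$ the identity. Filling an open box on $\varnothing \subseteq A[x]$ against the fibration $A[x] \to \Delta[n]$ gives a homotopy $I \times A[x] \to A[x]$ that covers $H$ and is the identity at the end $\varepsilon$. Since $A[x]_\Lambda$ is the preimage of $\Lambda$, this homotopy is a compression into $A[x]_\Lambda$. We conclude by Lemma~\ref{lem:box}.
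\end{proof}

The $m$-simplices of $\Delta[n]^I$ are the homotopies $h \co I \times \Delta[m] \to \Delta[n]$. In view of Theorem~\ref{thm:criterion}, we make a simplicial set cofibrant by attaching to its simplices decidable information about such homotopies.

\begin{definition} \label{def:L}
A \emph{marking} of $\Delta[n]$ is a decidable subobject $C \subseteq \Delta[n]^I$ containing all constant homotopies. For a simplicial set $E$, let
\[
(\LL E)_n = \{ (y,C) \mid y \in E_n, \ C \text{ a marking of } \Delta[n], \ yh \text{ is constant for all } h \in C \}.
\]
Operators act by $(y,C)\alpha = (y\alpha, \alpha^{-1}C)$, where $\alpha^{-1}C = \{ h \mid \alpha h \in C \}$. We write $\tau \co \LL E \to E$ for the first projection.
\end{definition}

\begin{proposition} \label{prop:L}
Let $E$ be a simplicial set.
\begin{enumerate}[(i)]
\item $\LL E$ is cofibrant.
\item $\tau \co \LL E \to E$ is a trivial fibration.
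\item If $X$ is cofibrant and $E \to X$ is small, then the composite $\LL E \to X$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), we claim that $(y,C)$ is $j$-degenerate if and only if $C = e_j^{-1}C$. This condition is decidable, since the markings of $\Delta[n]$ form a finite set, and it is clearly necessary. If it holds, then $\theta_j \in C$, because $e_j\theta_j$ is constant. So $y\theta_j$ is constant, $y = ye_j$, and $(y,C) = (y,C)e_j$.

For (ii), let $y \in E_n$. A lift of its boundary consists of simplices $(y\delta, C_\delta)$ of $\LL E$, one for each proper face $\delta \co [m] \to [n]$, such that $C_{\delta\beta} = \beta^{-1}C_\delta$ for all faces $\beta$ of $[m]$. Let $C$ consist of the constant homotopies together with all $\delta h$ for $h \in C_\delta$. This is a finite union of decidable subobjects, and $(y,C) \in \LL E$. It remains to show that $\delta^{-1}C \subseteq C_\delta$, the reverse inclusion being clear. Let $\delta h \in C$. If $\delta h$ is constant, then so is $h$, and $h \in C_\delta$. Otherwise $\delta h = \delta' h'$ with $h' \in C_{\delta'}$. This map factors through the intersection $\delta\beta = \delta'\beta'$ of the two faces, so $h = \beta g$ and $h' = \beta' g$ for some $g$. Then $g \in C_{\delta'\beta'} = C_{\delta\beta}$, and hence $h \in C_\delta$.

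For (iii), fix $x \in X_n$. A marking $C$ can occur in a simplex over $x$ only if $xh$ is constant for each of the finitely many non-degenerate $h \in C$. By Theorem~\ref{thm:criterion}, this condition is decidable, so it selects a finite set of markings. For such a $C$ and $y \in E(x)$, we have $(y,C) \in \LL E$ if and only if
\[
y \, h \, z_j = y \, h_0 \, \sigma_j \qquad \text{for all non-degenerate $h \in C$ and all $j$},
\]
where $h_0$ is the initial end of $h$. Since $xh$ is constant, both sides lie in the same small set $E(xh_0\sigma_j)$. Thus $(\LL E)(x)$ is a finite sum of equalisers of maps between small sets.
\end{proof}

\begin{remark}
Part (iii) is what removes propositional resizing. That assumption is used in \cite[Appendix~A]{GH} to show that the cofibrant replacement map of an arbitrary simplicial set is small. For $\Pi$-types only smallness over the context is needed, and contexts are cofibrant.
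\end{remark}

\section{Extension of equivalences}
\label{sec:eep}

For maps over $X$, we write $f \sim g$ when $f$ and $g$ are joined by a given finite zigzag of homotopies over $X$. This relation is compatible with composition. An \emph{equivalence over $X$} is a map that is invertible up to $\sim$. Equivalences satisfy 3-for-2, and a map with both a left and a right inverse up to $\sim$ is an equivalence. A trivial fibration $q \co M \to A$ over $X$ between cofibrant objects is an equivalence: by (Sk) it has a section $s$, and lifting against $\partial I \times M \subseteq I \times M$ gives a homotopy over $A$ from $sq$ to $1_M$.

For $f \co B \to A$ over $X$, let $M(f) = B \times_A \Path_X(A)$ be the object of pairs $(b,\gamma)$ with $\gamma(0) = fb$. Then $f$ factors as
\[
B \xrightarrow{\ \iota\ } M(f) \xrightarrow{\ m_f\ } A, \qquad \iota(b) = (b, rfb), \quad m_f(b,\gamma) = \gamma(1).
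\]
The projection to $B$ is a retraction of $\iota$ over $X$, and~\eqref{eq:shrink} shows that $\iota$ is an equivalence. So $f$ is an equivalence if and only if $m_f$ is. If $A \to X$ and $B \to X$ are fibrations, then so is $m_f$, since it is the composite $M(f) \to B \times_X A \to A$ of pullbacks of $\partial$ and of $B \to X$.

\begin{lemma} \label{lem:key}
Let $A \to X$ and $B \to X$ be fibrations and $f \co B \to A$ an equivalence over $X$. Then $m_f$ is a trivial fibration.
\end{lemma}

\begin{proof}
Write $q \co M \to A$ for $m_f$. Let $g$ be an inverse of $q$ up to $\sim$, and $G$ a zigzag from $qg$ to $1_A$. Fix a cofibration $K \subseteq L$. A \emph{problem} is a pair $u \co K \to M$, $v \co L \to A$ with $qu = v|_K$, and a \emph{homotopy of problems} is a pair of homotopies satisfying the same equation. If one end of a homotopy of problems has a solution, then so does the other, by filling an open box against $q$. It therefore suffices to connect a given problem $(u,v)$ to a solvable one.

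Since $K$ is cofibrant, we can lift the zigzag $Gqu$ along $q$, one homotopy at a time, starting from $gqu$. The result is a zigzag $G'$ over $X$ from $gqu$ to a map $u'$ with $qu' = qu$. Now $u \sim gqu \sim u'$. Apply $q$ to this zigzag and extend it from $K$ to $L$, starting from $v$, by filling open boxes against $A \to X$. This connects $(u,v)$ to a problem $(u',v')$. Since $v'|_K = qu' = qu$, the pair $(G', Gv')$ connects $(gqu, qgv')$ to $(u',v')$. Finally, $(gqu, qgv')$ is solved by $gv'$.
\end{proof}

As in \cite[Section~7]{GH}, let $\Inv(f) \to X$ be the object of left and right inverses of $f \co B \to A$. A lift of $y \co Y \to X$ to $\Inv(f)$ consists of two maps $g, h \co A[y] \to B[y]$ over $Y$, a homotopy over $Y$ from $gf$ to the identity, and a homotopy over $Y$ from $fh$ to the identity. This construction commutes with pullback in $X$.

\begin{corollary} \label{cor:inv}
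Let $A \to X$ and $B \to X$ be fibrations with cofibrant domains and $f \co B \to A$ an equivalence over $X$. Then $\Inv(f) \to X$ is a trivial fibration.
\end{corollary}

\begin{proof}
The exponentials $[A,B]$, $[A,A]$ and $[B,B]$ in $\SSet_{/X}$ are fibrations over $X$ by Theorem~\ref{thm:pi}. Exponentiation preserves homotopies over $X$ in each variable, so composition with $f$ gives equivalences $f^* \co [A,B] \to [B,B]$ and $f_* \co [A,B] \to [A,A]$. By Lemma~\ref{lem:key}, $m_{f^*}$ and $m_{f_*}$ are trivial fibrations. Pull them back along the sections $X \to [B,B]$ and $X \to [A,A]$ that name the identities. The product over $X$ of the two results is $\Inv(f)$.
\end{proof}

\begin{proposition} \label{prop:eep}
Let $Y \subseteq X$ be a cofibration, let $A \to X$ and $B \to Y$ be fibrations with cofibrant domains, and let $f \co B \to A_Y$ be an equivalence over $Y$. Then there are a fibration $\bar{B} \to X$ with cofibrant domain, an isomorphism $\bar{B}_Y \cong B$ over $Y$, and an equivalence $\bar{f} \co \bar{B} \to A$ over $X$ that restricts to $f$. If $A \to X$ and $B \to Y$ are small, then so is $\bar{B} \to X$.
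\end{proposition}

\begin{proof}
Let $\bar{f} \co \bar{B} \to A$ be the dependent product of $f$ along the decidable inclusion $A_Y \subseteq A$. Thus a map $L \to \bar{B}$ is a map $L \to A$ together with a lift through $f$ of its restriction to $L_Y$. In particular, $\bar{f}$ restricts to $f$ over $Y$. Decidable subobjects of $\Delta[n]$ are finite, so $\bar{B}$ is cofibrant by Corollary~\ref{cor:cof}(ii). The claim about smallness follows from Lemma~\ref{lem:small}.

We show that $m_{\bar{f}}$ is a trivial fibration. Let $u \co K \to M(\bar{f})$, $v \co L \to A$ be a lifting problem for a cofibration $K \subseteq L$, and regard $L$ as lying over $X$ by means of $v$. Over $Y$, the map $m_{\bar{f}}$ is $m_f$, which is a trivial fibration by Lemma~\ref{lem:key}. Lifting against $K_Y \subseteq L_Y$, we extend $u$ to a lift of $v$ on $K' = K \cup L_Y$. This lift consists of a map $b \co K' \to \bar{B}$ and a homotopy $\gamma$ over $X$ from $\bar{f}b$ to $v|_{K'}$. By filling an open box on $K' \subseteq L$ against $A \to X$, extend $\gamma$ to a homotopy $\gamma' \co I \times L \to A$ over $X$ with $\gamma'_1 = v$. Since $L_Y \subseteq K'$, the pair $(\gamma'_0, b|_{L_Y})$ defines a map $b' \co L \to \bar{B}$ extending $b$. Then $(b',\gamma')$ solves the problem.

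It follows that $M(\bar{f}) \to X$ is a fibration, and hence so is its retract $\bar{B} \to X$. Moreover $M(\bar{f})$ is cofibrant, as $\bar{B}$ and $\Path_X(A)$ are. So $m_{\bar{f}}$ is an equivalence, and therefore $\bar{f}$ is one too.
\end{proof}

\section{A classifier for small fibrations}
\label{sec:univ}

A presheaf $F$ on $\Delta_{/[n]}$ has a total space $\int F \to \Delta[n]$, whose fibre over $\alpha$ is $F(\alpha)$. Let $\U_n$ be the set of presheaves $F$ with values in $\mathsf{u}$ and cofibrant total space, equipped with a choice of horn fillers for $\int F \to \Delta[n]$. An operator $\alpha$ acts by $(F\alpha)(\beta) = F(\alpha\beta)$, the fillers over $\beta$ being those of $F$ over $\alpha\beta$. On total spaces this is pullback along $\alpha$, which preserves cofibrancy. So $\U$ is a simplicial set.

Let $\UU_n$ be the set of pairs $(F,y)$ with $F \in \U_n$ and $y \in F(1_{[n]})$, and let $\pi \co \UU \to \U$ be the projection. Then $\UU[F] \cong \int F$ over $\Delta[n]$. Hence $\pi$ is small, and it is a fibration, since a horn over $F$ can be filled using the structure of $F$. By Corollary~\ref{cor:cof}(i), $\UU[a]$ is cofibrant for every $a \co X \to \U$ with $X$ cofibrant.

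The next lemma is the usual relative form of classification, cf.~\cite{Shulman,OP}.

\begin{lemma} \label{lem:align}
Let $Y \subseteq X$ be a cofibration and $E \to X$ a small fibration with cofibrant domain. A map $a \co Y \to \U$ and an isomorphism $E_Y \cong \UU[a]$ over $Y$ extend to a map $\bar{a} \co X \to \U$ and an isomorphism $E \cong \UU[\bar{a}]$ over $X$.
\end{lemma}

\begin{proof}
For a simplex $x$ of $X$, let $F(x) = a(x)(1)$ if $x \in Y$, and otherwise let $F(x)$ be the given element of $\mathsf{u}$ in bijection with $E(x)$. In both cases we have a bijection $F(x) \cong E(x)$, and we transport the action of the operators along these bijections. For a horn to be filled over $x$, use the filler provided by $a(x)$ if $x \in Y$, and the one provided by $E$ otherwise. Define $\bar{a}(x)$ to be the presheaf $\alpha \mapsto F(x\alpha)$ with these fillers. Its total space is isomorphic to $E[x]$, hence cofibrant. The definition is natural in $x$ and gives $a(x)$ when $x \in Y$, by naturality of $a$. The bijections $F(x) \cong E(x)$ form the required isomorphism.
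\end{proof}

Put $\U_c = \LL\U$, and let $\pi_c \co \UU_c \to \U_c$ be the pullback of $\pi$ along $\tau \co \U_c \to \U$.

\begin{theorem} \label{thm:class}
The map $\pi_c$ is a small fibration between cofibrant objects. A map with cofibrant codomain is a pullback of $\pi_c$ if and only if it is a small fibration with cofibrant domain.
\end{theorem}

\begin{proof}
We have seen that every pullback of $\pi$ to a cofibrant base is a small fibration with cofibrant domain. Conversely, such a fibration over a cofibrant $X$ is the pullback of $\pi$ along some $X \to \U$, by Lemma~\ref{lem:align} with $Y = \varnothing$. This map lifts through the trivial fibration $\tau$ by (Sk).
\end{proof}

\section{The universe is fibrant and univalent}
\label{sec:ua}

\begin{theorem} \label{thm:fibrant}
The simplicial sets $\U$ and $\U_c$ are Kan complexes.
\end{theorem}

\begin{proof}
Let $\Lambda \subseteq \Delta[n]$ be a horn, $a \co \Lambda \to \U$ a map, and $B = \UU[a]$. Take a compression $H$ of $\Delta[n]$ into $\Lambda$, whose ends are the identity and a map $\rho \co \Delta[n] \to \Lambda$. Then $A = B[\rho]$ is a small fibration over $\Delta[n]$ with cofibrant domain. The pullback $E$ of $B$ along the restriction $I \times \Lambda \to \Lambda$ of $H$ has ends $B$ and $A_\Lambda$. By Lemma~\ref{lem:sec}, the maps
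\[
B \longleftarrow \Sec(E) \longrightarrow A_\Lambda
\]
are trivial fibrations between cofibrant objects, so they give an equivalence $B \to A_\Lambda$ over $\Lambda$. Proposition~\ref{prop:eep} extends $B$ to a small fibration over $\Delta[n]$ with cofibrant domain, and Lemma~\ref{lem:align} then extends $a$. Thus $\U$ is a Kan complex. So is $\U_c$, because $\tau$ is a fibration.
\end{proof}

We recall the formulation of univalence used in \cite[Section~7]{GH}. For a fibration $p \co A \to X$, a map $Y \to \Weq(p)$ is a tuple $(x_1,x_2,f,w)$ consisting of maps $x_1, x_2 \co Y \to X$, a map $f \co A[x_1] \to A[x_2]$ over $Y$, and a section $w$ of $\Inv(f) \to Y$. Let $\tgt \co \Weq(p) \to X$ be the projection to $x_2$. Identity maps define a section $i$ of $\tgt$. We call $p$ \emph{univalent} if $\tgt$ is a trivial fibration. This is one of the equivalent conditions given in~\cite{GH}; since $\tgt \, i = 1$, it implies at once the condition of \cite[Definition~7.5]{GH}, that $i$ be a weak equivalence.

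\begin{theorem} \label{thm:univalent}
The fibrations $\pi$ and $\pi_c$ are univalent.
\end{theorem}

\begin{proof}
A lifting problem of $\partial\Delta[n] \subseteq \Delta[n]$ against $\tgt \co \Weq(\pi) \to \U$ consists of maps $a_1 \co \partial\Delta[n] \to \U$ and $a_2 \co \Delta[n] \to \U$, a map $f \co \UU[a_1] \to \UU[a_2]_{\partial\Delta[n]}$ over $\partial\Delta[n]$, and a section $w$ of $\Inv(f)$. The section $w$ shows that $f$ is an equivalence. By Proposition~\ref{prop:eep} and Lemma~\ref{lem:align}, we can extend $a_1$ to $\bar{a}_1 \co \Delta[n] \to \U$ and $f$ to an equivalence $\bar{f} \co \UU[\bar{a}_1] \to \UU[a_2]$. By Corollary~\ref{cor:inv}, $w$ extends to a section $\bar{w}$ of $\Inv(\bar{f})$. The tuple $(\bar{a}_1, a_2, \bar{f}, \bar{w})$ solves the problem.

For $\pi_c$, the map $\tgt$ is the composite
\[
\Weq(\pi_c) \cong \U_c \times_\U \Weq(\pi) \times_\U \U_c \longrightarrow \Weq(\pi) \times_\U \U_c \longrightarrow \U_c
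\]
of a pullback of $\tau$ and a pullback of the trivial fibration just obtained.
\end{proof}

\section{Conclusions}
\label{sec:concl}

Let $\SSet_{\mathsf{cof}}$ be the category of cofibrant simplicial sets, and $\mathbf{Fib}_{\mathsf{cof}}$ the category of fibrations between them and commutative squares. Since cofibrant objects are closed under fibre products and fibrations are stable under pullback, forgetting the fillers defines a comprehension category
\[
\xymatrix{
\mathbf{Fib}_{\mathsf{cof}} \ar[dr] \ar[rr] & & \SSet^{\to}_{\mathsf{cof}} \ar[dl]^{\mathrm{cod}} \\
 & \SSet_{\mathsf{cof}} \, . & }
\]

We use the stability conditions of~\cite{LW}. A type former is \emph{pseudo-stable} if it acts functorially on pullback squares, compatibly with its constructors and eliminators. Identity types are \emph{partially pseudo-stable} if this holds except possibly for the eliminator. A $\Pi$-type with its application map is \emph{weakly stable} if each of its pullbacks admits an abstraction operation satisfying the $\beta$-rule. As in~\cite{GH}, a \emph{pseudo Tarski universe} is given by a type in the empty context and a type over it, and it is closed under an operation if the fibrations that it classifies are.

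\begin{theorem} \label{thm:main}
In $\mathrm{CZF}$ with an inaccessible set, this comprehension category has:
\begin{enumerate}[(i)]
\item pseudo-stable types $0$, $1$ and $\mathbb{N}$, pseudo-stable $+$-types and pseudo-stable $\Sigma$-types;
\item partially pseudo-stable $\Id$-types;
\item weakly stable $\Pi$-types, which satisfy the propositional $\eta$-rule;
\item a univalent pseudo Tarski universe $\pi_c \co \UU_c \to \U_c$ that contains $0$, $1$ and $\mathbb{N}$ and is closed under $+$, $\Sigma$, $\Id$ and $\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), the types $0$, $1$ and $\mathbb{N}$ over $X$ are the coproducts of no, one and countably many copies of $X$. We interpret $+$ by the coproduct over $X$, and $\Sigma$ by composition. All these objects are cofibrant. A coproduct of fibrations over $X$ is a fibration, since a map from $\Lambda^k[n]$ lands in the summand containing the image of the vertex $k$. The eliminators are given by the universal properties of coproducts, with recursion in the case of $\mathbb{N}$, while for $1$ and $\Sigma$ the constructor is an isomorphism. The constructions commute with pullback. So do the eliminators, since they are uniquely determined by their computation rules.

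For (ii), take $\partial \co \Path_X(A) \to A \times_X A$ with reflexivity map $r$. By Theorem~\ref{thm:path} this is a type, and the lifting property of $r$ provides the eliminator. The description of maps into $\Path_X(A)$ as homotopies over $X$ shows that $\Path$, $\partial$ and $r$ are functorial in pullback squares and commute with pullback.

For (iii), let $p \co A \to X$ and $B \to A$ be types, and put $P = \LL(\Pi_p B)$. By Theorem~\ref{thm:pi} and Proposition~\ref{prop:L}, this is a type over $X$. Define $\app \co P \times_X A \to B$ as $\tau$ followed by evaluation. Let $f \co Y \to X$ have cofibrant domain, and let $b \co A[f] \to B$ be a map over $A$. Its transpose $Y \to \Pi_p B$ lifts through $\tau$ to a map $\lambda(b) \co Y \to P$, and $\app \circ (\lambda(b) \times_X A) = b$. As $f$ is arbitrary, this proves weak stability. For $g \co Y \to P$ over $X$, the maps $g$ and $\lambda(\app \circ (g \times_X A))$ have the same composite with $\tau$. Lifting against $\partial I \times Y \subseteq I \times Y$ gives a homotopy over $X$ between them, which is the propositional $\eta$-rule.

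For (iv), Theorems~\ref{thm:class}, \ref{thm:fibrant} and~\ref{thm:univalent} show that $\U_c$ is a type in the empty context and that $\pi_c$ is a univalent type over it, which classifies exactly the small types. The types $0$, $1$ and $\mathbb{N}$ are small. By Lemma~\ref{lem:small}, $+$ and $\Sigma$ preserve smallness. The same lemma shows that if $A \to X$ is small, then so are $\Path_X(A) \to X$ and $A \times_X A \to X$, and hence so is $\partial$. Finally, if $p \co A \to X$ and $B \to A$ are small, then so is $\Pi_p B \to X$, and $\LL(\Pi_p B) \to X$ is small by Proposition~\ref{prop:L}(iii).
\end{proof}

The comprehension category of Theorem~\ref{thm:main} is the one considered in~\cite{GH}, and it is not split. We have not addressed the further question, raised there, of turning it into a strict model of type theory.

\end{document}
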